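\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumitem,fullpage,hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\mathcal{V}\mathrm{ar}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\mto}{\rightarrowtail}
\newcommand{\mfrom}{\leftarrowtail}
\newcommand{\eto}{\mathrel{{\circ}\mkern-3mu{\rightarrow}}}
\newcommand{\efrom}{\mathrel{{\leftarrow}\mkern-3mu{\circ}}}
\newcommand{\cl}[1]{\langle #1\rangle}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
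\newtheorem{construction}[theorem]{Construction}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{problem}[theorem]{Problem}

\title{$K_1(\Var)$ is presented by double exact squares: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ng's presentation of $K_1$ of a pCGW category, such as
$\Var$ or an exact category, by double exact squares and Nenashev's relations.
Forgetting the morphisms in the $S_\bullet$-construction leaves an aspherical
simplicial set, and the presentation is read off from one exact sequence in
homology. The $G$-construction is not used. In fact, we show that it does not
compute $K_1$ of complex varieties. The same example shows that Ng's other
presentation, by a three-term relation, is incomplete; we prove it with the
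missing fourth term restored.
\end{abstract}
\maketitle

Suppose an object is broken into the same two pieces in two different ways. In
the $S_\bullet$-construction, the two decompositions are triangles with a common
boundary. Together they form a sphere, and hence an element of $K_1$. Nenashev
\cite{Nen96,Nen98a,Nen98b} proved that these spheres generate $K_1$ of an exact
category, and found all relations between them. Ng \cite{Ng} extended the
presentation to \emph{pCGW categories}, a class that also contains varieties,
finite sets and definable sets.

This paper explains the presentation by a single observation. If we identify any
two simplices that have the same objects, then \emph{all} higher homotopy groups
disappear. So $K_1$ is exactly what this identification kills in degree two.
Pairs of triangles give its generators, and pairs of tetrahedra its relations.

\subsection*{Background Overview}
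Let $\C$ be a pCGW category and $S\C$ its $S_\bullet$-construction. As usual,
\[K_n(\C):=\pi_{n+1}|S\C|.\]
The $2$-simplices of $S\C$ are the \emph{exact squares} $A\mto B\efrom C$. In an
exact category these are the short exact sequences; in $\Var_k$, they consist of
a closed immersion and a complementary open immersion. Call two simplices
\emph{parallel} if they have the same edges, i.e.\ the same objects. A
\emph{double exact square} is a parallel pair $(s,s')$ of exact squares.

Nenashev's proof has several layers. It rests on Gillet--Grayson's theorem that
the $G$-construction models $\Omega|S\C|$ \cite{GG}, and on Sherman's
description of loops in that model \cite{She}. It then deforms Sherman's loops
into double exact sequences, verifies the relations by explicit homotopies, and
builds an inverse map. Ng follows the same route, with further homotopies for
the non-additive setting. For exact categories, one can also reach Nenashev's
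group by shortening Grayson's binary complexes \cite{Gra,KW}. Different
generators are used by Muro--Tonks for Waldhausen categories \cite{MT} and by
Zakharevich for assemblers \cite{Zak}; the latter presentation was shown to be
complete in \cite{KLMMS}.

\subsection*{Discussion of Main Results}
We replace these layers with the following result.

\begin{maintheorem}[Section~\ref{sec:shapes}]\label{thm:A}
Let $\C$ be a pCGW category, and $T\C$ the quotient of $S\C$ that identifies
parallel simplices. Then $\pi_n|T\C|=0$ for all $n\geq2$.
\end{maintheorem}

The reason is that, once the morphisms are forgotten, one may pass to
isomorphism classes of objects, on which direct sum is strictly commutative.
Group completion then gives a simplicial abelian group whose simplices are
determined by their edges. Comparing the homology of the universal covers of
$S\C$ and $T\C$ yields two presentations. In both, the symbol $\cl{s,s'}$
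corresponds to the sphere with hemispheres $s$ and $s'$.

\begin{maintheorem}[Section~\ref{sec:relations}]\label{thm:B}
For any pCGW category $\C$, the abelian group $K_1(\C)$ is presented by the
double exact squares and the relations
\begin{itemize}[leftmargin=3.5em]
\item[\textup{(N1)}] $\cl{s,s}=0$;
\item[\textup{(A2)}]
$\cl{d_3\sigma,d_3\sigma'}+\cl{d_1\sigma,d_1\sigma'}
=\cl{d_2\sigma,d_2\sigma'}+\cl{d_0\sigma,d_0\sigma'}$
for parallel $3$-simplices $\sigma,\sigma'$.
\end{itemize}
\end{maintheorem}

\begin{maintheorem}[Section~\ref{sec:relations}]\label{thm:C}
For any pCGW category $\C$, the abelian group $K_1(\C)$ is presented by the
double exact squares, Relation \textup{(N1)}, and
\begin{itemize}[leftmargin=3.5em]
\item[\textup{(N2)}]
$\cl{r_0,r_0'}-\cl{r_1,r_1'}+\cl{r_2,r_2'}
=\cl{c_0,c_0'}-\cl{c_1,c_1'}+\cl{c_2,c_2'}$
for every optimal $3\times3$ diagram with rows $(r_i,r_i')$ and columns
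$(c_i,c_i')$.
\end{itemize}
Every element of $K_1(\C)$ is the class of a single double exact square.
\end{maintheorem}

Theorem~\ref{thm:C} is Ng's main presentation
\cite[Theorems C and 3.18]{Ng}, and Theorem~\ref{thm:B} is stated in
\cite[Remark 4.22]{Ng}. We use Ng's definitions and labels, but none of that
paper's results. The only outside inputs are the Hurewicz theorem and a
classical fact about simplicial commutative monoids, whose short proof we recall.

\subsubsection*{On the Three-Term Relation}
The other two main theorems of \cite{Ng} need correction. The first,
\cite[Theorem A]{Ng}, is the assertion that the canonical map
$|G\C|\to\Omega|S\C|$ is a homotopy equivalence. The second,
\cite[Theorem B]{Ng}, identifies $K_1(\C)$ with the abelian group $\B(\C)$
generated by double exact squares subject to:
\begin{itemize}[leftmargin=3.5em]
\item[(B1)] Relation (N1) for the identity squares $O\mto A\efrom A$;
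\item[(B2)] Relation (N1) for the identity squares $A\mto A\efrom O$;
\item[(B3)] Relation (A2) without its last term, imposed only when
$d_0\sigma=d_0\sigma'$.
\end{itemize}
Both statements are false for varieties.

\begin{maintheorem}[Section~\ref{sec:three}]\label{thm:D}\hfill
\begin{enumerate}[label=\textup{(\roman*)}]
\item The natural map $\B(\C)\to K_1(\C)$ is an isomorphism for exact
categories, finite sets, and the pCGW categories of definable sets.
\item If $k$ is a subfield of $\mathbb{C}$, then the natural maps
$\B(\Var_k)\to K_1(\Var_k)$ and $\pi_1|G\Var_k|\to K_1(\Var_k)$ each kill an
element of infinite order.
\end{enumerate}
\end{maintheorem}

The proofs of Theorems~\ref{thm:A}--\ref{thm:C} do not depend on
Section~\ref{sec:three}.

\section{Preliminaries}

\subsection{CGW Categories}
We recall the framework of Campbell--Zakharevich \cite{CZ}, in the form used in
\cite[\S1]{Ng}.

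\begin{definition}
A \emph{CGW category} is a small category $\C$ together with two categories $\M$
and $\E$ on the same objects, whose arrows are written $\mto$ and $\eto$. We
require $\M\subseteq\C$, and either $\E\subseteq\C$ or
$\E^{\mathrm{op}}\subseteq\C$. Some of the squares
\begin{equation}\label{eq:mixed}
\begin{tikzcd}
X \ar[r,>->,"h"]\ar[d,{Circle[open]}->,"g"'] & V\ar[d,{Circle[open]}->,"g'"]\\
B \ar[r,>->,"f"] & D
\end{tikzcd}
\end{equation}
are declared \emph{distinguished}, subject to the following axioms.
\begin{itemize}
\item[(G)] Distinguished squares commute in $\C$, and compose in both
directions. A commutative square is distinguished if $f,h$ are both invertible,
or if $g,g'$ are.
\item[(Z)] There is an object $O$ that is initial in $\M$ and in $\E$.
\item[(I)] The isomorphisms of $\C$ belong to both subcategories.
\item[(M)] $\M$-morphisms are monic in $\C$. The $\E$-morphisms are monic in
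$\C$ if $\E\subseteq\C$, and epic in $\C$ if $\E^{\mathrm{op}}\subseteq\C$.
\item[(K)] Call a distinguished square with top left corner $O$ \emph{exact},
and write it as $(f,g)\colon A\mto B\efrom C$. We call $g$ a \emph{quotient} of
$f$, and $f$ a \emph{kernel} of $g$. Quotients and kernels exist, and are unique
up to isomorphism over $B$. Taking kernels is an equivalence from the category
of $\E$-morphisms and distinguished squares to that of $\M$-morphisms and
commutative $\M$-squares that are invertible on sources; it leaves the map on
targets unchanged. The dual statement holds for quotients.
\end{itemize}
\end{definition}

Note that an $\M$-morphism $A\mto B$ with quotient $O$ is invertible, since both
it and $1_B$ are kernels of $O\eto B$.

\begin{convention}[Induced Maps]\label{conv:induced}
If \eqref{eq:mixed} commutes in $\C$, distinguished or not, we say that $f$
\emph{induces} $h$ relative to $g,g'$. Commutative squares compose in both
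directions. By (M), $f$ induces at most one map relative to given $g,g'$.
\end{convention}

\begin{construction}[$S_\bullet$-Construction]
An $n$-simplex of $S\C$ is an array $(X_{ij})_{0\le i\le j\le n}$ with
$X_{ii}=O$, together with maps $X_{ij}\mto X_{i,j+1}$ and
$X_{i+1,j}\eto X_{ij}$ forming distinguished squares. The simplicial operators
reindex the array. In particular, $X_{ij}$ is the edge from $i$ to $j$, and is a
quotient of $X_{0i}\mto X_{0j}$. We call $X_{01}\mto\cdots\mto X_{0n}$ the
\emph{chain} of the simplex. A $3$-simplex with chain $A\mto B\mto D$ has faces
\begin{equation}\label{eq:faces}
\begin{aligned}
d_3&\colon A\mto B\efrom X, &\qquad d_2&\colon A\mto D\efrom V,\\
d_1&\colon B\mto D\efrom Y, & d_0&\colon X\mto V\efrom Y.
\end{aligned}
\end{equation}
\end{construction}

By (G), any entry $X_{ij}$ with $i<j$ may be replaced by an isomorphic object.
The next lemma is standard; compare \cite[Lemma 2.10]{CZ}.

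\begin{lemma}\label{lem:flags}
Every chain of $\M$-morphisms is the chain of a simplex. For a chain
$A\mto B\mto D$, any choice of quotients $g_3,g_2,g_1$ for the faces
$d_3,d_2,d_1$ extends to a unique $3$-simplex. Its face $d_0=(h,j)$ is
determined by the conditions that $B\mto D$ induces $h$ and that $g_1=g_2j$.
\end{lemma}
\begin{proof}
The kernel functor is full, so $B\mto D$ lies in a distinguished square with
sides $g_3,g_2$ and some top map $h$. If $j$ is a quotient of $h$, vertical
composition shows that $g_2j$ is a quotient of $B\mto D$. By uniqueness of
quotients, we can choose $j$ with $g_2j=g_1$. Both $h$ and $j$ are unique by
(M). For a longer chain, choose quotients of all the maps $X_{01}\mto X_{0j}$.
The same argument joins them into the next row of the array, and we iterate.
\end{proof}

\subsection{pCGW Categories}

\begin{definition}[{\cite[\S1.2]{Ng}}]
A \emph{pCGW category} is a CGW category in which each span
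$C\mfrom A\mto B$ comes with a class of \emph{optimal} completions to a pullback
square in $\M$. This class contains all such completions if $A\mto C$ is
invertible, and it has an initial member, the \emph{restricted pushout}
$B\star_AC$. Write $A\oplus C:=A\star_OC$, with legs $p_A$ and $p_C$. We require:
\begin{itemize}[leftmargin=3.5em]
\item[(PQ)] The leg $B\mto B\star_AC$ induces an isomorphism from the quotient
of $A\mto B$ to that of $C\mto B\star_AC$.
\item[(A)] There are chosen exact squares
$(p_A,q_C)\colon A\mto A\oplus C\efrom C$ and
$(p_C,q_A)\colon C\mto A\oplus C\efrom A$. They are normalised so that $p_A$
induces $1_A$ relative to $1_A,q_A$, and likewise for $C$.
\item[(DS)] Two distinguished squares sharing a side $A\eto A'$, which map a
span $C\mfrom A\mto B$ to a span $C'\mfrom A'\mto B'$, yield a map
$B\star_AC\eto B'\star_{A'}C'$. It forms distinguished squares with
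$B\eto B'$ and with $C\eto C'$.
\end{itemize}
\end{definition}

\begin{convention}\label{conv:paste}
Restricted pushouts are determined up to isomorphism, and optimal squares are
understood to be closed under transposition and pasting. This is tacit in
\cite{Ng}, where the symmetry of $\oplus$ and the pasting law for restricted
pushouts are asserted for all pCGW categories and used throughout. We need the
convention only to obtain symmetry and the pasting law.
\end{convention}

Hereafter $\C$ is a fixed pCGW category and $S:=S\C$. Theorem~\ref{thm:A} uses
only the following consequence of the axioms. It is evident in the examples, and
is checked in general in Appendix~\ref{app}.

\begin{lemma}[Sums of Simplices]\label{lem:sum}
Direct sum makes the set $I$ of isomorphism classes of objects a commutative
monoid. Given $n$-simplices with entries $X_{ij}$ and $Y_{ij}$, there is an
$n$-simplex with entries isomorphic to $X_{ij}\oplus Y_{ij}$.
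\end{lemma}

\section{A Technical Result on Parallel Simplices}\label{sec:shapes}

Write $T:=T\C$. An $n$-simplex of $T$ is an array of objects $(X_{ij})$ that
underlies at least one $n$-simplex of $S$. We need the following classical fact;
see \cite{Pup,Qui94}.

\begin{lemma}\label{lem:gp}
If $U$ is a simplicial commutative monoid with $U_0=0$, then its degreewise
group completion $U\to U^{\gp}$ is a weak equivalence.
\end{lemma}
\begin{proof}
For a commutative monoid $N$, view $N\to N^{\gp}$ as a functor of one-object
categories. Its comma category has objects $x\in N^{\gp}$, with an arrow
$x\to x+a$ for each $a\in N$. This category is filtered, hence contractible. A
functor with contractible comma categories induces a homotopy equivalence
\cite[Theorem A]{Qui73}, so $BN\simeq BN^{\gp}$. Applying this in each degree
gives $B|U|\simeq B|U^{\gp}|$. Finally, the natural map $H\to\Omega BH$ is an
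equivalence when $H$ is the realisation of a connected simplicial monoid
\cite[Proposition 1.5]{Seg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $U_n\subseteq\prod_{0\le i<j\le n}I$ be the image of $T_n$ under passage to
isomorphism classes. By Lemma~\ref{lem:sum}, $U_n$ is a submonoid. The
simplicial operators only delete coordinates, repeat them, or insert zeros, so
$U$ is a simplicial commutative monoid with $U_0=0$.

\smallskip\noindent\emph{Step 1: $T\to U$ is a trivial Kan fibration.}
We must lift a simplex $a\in U_n$, given a lift of its boundary. For $n\le1$,
choose any representative. For $n\ge2$, the lifted boundary specifies an object
$X_{ij}$ in each class $a_{ij}$. Take a simplex of $S$ over $a$, and replace its
entries by the $X_{ij}$. Its image in $T$ has the required boundary, since
simplices of $T$ are determined by their edges. With Lemma~\ref{lem:gp}, we
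obtain $|T|\simeq|U|\simeq|U^{\gp}|$.

\smallskip\noindent\emph{Step 2: Simplices of $U^{\gp}$ are determined by their
edges.}
Let $a,b\in U_n$, and suppose all edges of $a-b$ vanish in $U_1^{\gp}=I^{\gp}$.
As there are finitely many edges, a single $w\in I$ satisfies
$a_{ij}+w=b_{ij}+w$ for all $i<j$. Pull back $w\in U_1$ along each of the $n$
monotone surjections $[n]\to[1]$, and let $c\in U_n$ be the sum of the results.
Then $c_{ij}=(j-i)w$. Hence $a+c=b+c$, and so $a-b=0$.

\smallskip\noindent\emph{Step 3: Finish.}
A simplicial abelian group is a Kan complex, so every element of
$\pi_n|U^{\gp}|$ is represented by an $n$-simplex with zero boundary. If
$n\ge2$, all its edges are zero, and it is zero by Step~2.
\end{proof}

\section{Generators of $K_1(\C)$}

Let $\pi:=\pi_1|S|$, written multiplicatively, and let $[A]\in\pi$ be the class
of the edge $A$. The universal cover $\widetilde S$ has $n$-simplices
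$(x,\sigma)\in\pi\times S_n$, with faces
\[d_0(x,\sigma)=(x[X_{01}],d_0\sigma),\qquad
d_i(x,\sigma)=(x,d_i\sigma)\quad(i>0).\]
By the Hurewicz theorem, $K_1(\C)=H_2(\widetilde S)$. A double exact square
$(s,s')$ and an element $x\in\pi$ define a cycle $(x,s)-(x,s')$, whose class we
denote $\cl{s,s'}_x$. For $x=1$, this is the sphere with hemispheres $s$ and $s'$.

\begin{convention}
When a primed partner is understood, we shorten $\cl{r,r'}$ to $\cl r$, and
$\cl{d_i\sigma,d_i\sigma'}$ to $\cl{d_i\sigma}$.
\end{convention}

\begin{proposition}\label{prop:cover}
The abelian group $K_1(\C)$ is presented by the symbols $\cl{s,s'}_x$ and the
relations
\begin{align}
\cl{s,s'}_x+\cl{s',s''}_x&=\cl{s,s''}_x,\label{eq:trans}\\
\cl{d_3\sigma}_x+\cl{d_1\sigma}_x
&=\cl{d_2\sigma}_x+\cl{d_0\sigma}_{x[X_{01}]},\label{eq:four}
\end{align}
for all $x\in\pi$, parallel exact squares $s,s',s''$, and parallel $3$-simplices
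$\sigma,\sigma'$ with entries $X_{ij}$.
\end{proposition}
\begin{proof}
The map $S\to T$ is surjective, and bijective in degrees $0$ and $1$. The two
fundamental groups therefore have the same generators and relations, and $T$ has
universal cover $\widetilde T_n=\pi\times T_n$. Consider the exact sequence of
unnormalised chain complexes
\[0\to R\to\Z[\widetilde S]\to\Z[\widetilde T]\to0.\]
By Theorem~\ref{thm:A}, $\widetilde T$ is contractible, so
$H_2(R)\cong H_2(\widetilde S)$. Since $R_1=0$, this says
\[K_1(\C)\cong R_2/\partial R_3.\]

For any non-empty set $J$, the kernel of the augmentation $\Z[J]\to\Z$ is
presented by the differences $i-j$ and the relations $(i-j)+(j-k)=i-k$. Apply
this to the fibres of $\widetilde S_n\to\widetilde T_n$. For $n=2$, it presents
$R_2$ by the stated symbols and \eqref{eq:trans}. For $n=3$, it shows that $R_3$
is generated by the chains $(x,\sigma)-(x,\sigma')$ with $\sigma,\sigma'$
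parallel. Their boundaries give \eqref{eq:four}.
\end{proof}

\section{Relations of $K_1(\C)$}\label{sec:relations}

Two things remain: to drop the subscript $x$, and to deduce the transitivity
relation \eqref{eq:trans} from (N1) and (N2). Both follow from reading a direct
sum in its two possible orders.

\subsection{Optimal Diagrams}

\begin{definition}\label{def:grid}
An \emph{optimal grid} consists of exact squares
\[r_i\colon X_{i0}\mto X_{i1}\efrom X_{i2},\qquad
c_i\colon X_{0i}\mto X_{1i}\efrom X_{2i}\qquad(i=0,1,2),\]
called its rows and columns, together with an object $Z$ and four $3$-simplices
with the following faces.
\[
\begin{array}{c|c|cccc}
&\text{chain}&d_3&d_2&d_1&d_0\\\hline
\text{(P1)}&X_{01}\mto Z\mto X_{11}&a_3&c_1&a_2&r_2\\
\text{(P2)}&X_{10}\mto Z\mto X_{11}&a_1&r_1&a_2&c_2\\
\text{(P3)}&X_{00}\mto X_{01}\mto Z&r_0&a_0&a_3&(p_{X_{02}},q_{X_{20}})\\
\text{(P4)}&X_{00}\mto X_{10}\mto Z&c_0&a_0&a_1&(p_{X_{20}},q_{X_{02}})
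\end{array}
\]
Here the $a_i$ are auxiliary exact squares, and the last two entries are the
chosen squares for $X_{02}\oplus X_{20}$. An \emph{optimal $3\times3$ diagram}
is a pair of optimal grids on the same objects.
\end{definition}

This is \cite[Definition 4.6]{Ng} written in terms of faces, with the unlabelled
arrows matched as in the proof of \cite[Theorem 4.9]{Ng}. Direct sums give the
basic example; the verification is again in Appendix~\ref{app}.

\begin{lemma}[Sums of Exact Squares]\label{lem:grids}
Given exact squares $s\colon A\mto B\efrom C$ and
$t\colon\bar A\mto\bar B\efrom\bar C$, there is an exact square
$s\oplus t\colon A\oplus\bar A\mto B\oplus\bar B\efrom C\oplus\bar C$ that
belongs to two optimal grids:
\begin{enumerate}[label=\textup{(\roman*)}]
\item one with rows $s,\,s\oplus t,\,t$, columns
$(p_A,q_{\bar A}),(p_B,q_{\bar B}),(p_C,q_{\bar C})$, and $Z=B\oplus\bar A$;
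\item one with rows $t,\,s\oplus t,\,s$, columns
$(p_{\bar A},q_A),(p_{\bar B},q_B),(p_{\bar C},q_C)$, and $Z=A\oplus\bar B$.
\end{enumerate}
\end{lemma}

\subsection{The Main Result}

\begin{proof}[Proof of Theorems~\ref{thm:B} and \ref{thm:C}]
Let $\D(\C)$ be the abelian group generated by double exact squares subject to
(N1) and (N2).

\smallskip\noindent\emph{Step 1: Given \textup{(N1)}, Relations \textup{(N2)}
and \textup{(A2)} are equivalent.}
This bookkeeping follows \cite{Nen98a} and \cite[\S4]{Ng}. Applied to the
simplices (P1)--(P4) of an optimal $3\times3$ diagram, (A2) and (N1) give
\begin{align*}
\cl{a_3}+\cl{a_2}&=\cl{c_1}+\cl{r_2},&\cl{r_0}+\cl{a_3}&=\cl{a_0},\\
\cl{a_1}+\cl{a_2}&=\cl{r_1}+\cl{c_2},&\cl{c_0}+\cl{a_1}&=\cl{a_0}.
\end{align*}
Each pair of equations computes $\cl{a_3}-\cl{a_1}$, and comparing the results
gives (N2). The same calculation with \eqref{eq:four} shows that, in $K_1(\C)$,
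\begin{equation}\label{eq:six}
\cl{r_0}_x-\cl{r_1}_x+\cl{r_2}_{x[X_{01}]}
=\cl{c_0}_x-\cl{c_1}_x+\cl{c_2}_{x[X_{10}]}.
\end{equation}

Conversely, a $3$-simplex $\sigma$ as in \eqref{eq:faces} defines an optimal
grid with $Z=B$ and
\[(r_0,r_1,r_2)=(A\mto A\efrom O,\ d_1\sigma,\ d_0\sigma),\qquad
(c_0,c_1,c_2)=(d_3\sigma,\ d_2\sigma,\ O\mto Y\efrom Y),\]
where $r_0$ and $c_2$ are identity squares. Indeed, after identifying
$X\cong O\oplus X$ via $p_X$, take (P1) to be $\sigma$, (P2) the degeneracy of
$d_1\sigma$ with chain $B=B\mto D$, and (P3), (P4) the degeneracies of
$d_3\sigma$ with chains $A=A\mto B$ and $A\mto B=B$. For the grids of a parallel
pair $\sigma,\sigma'$, Relations (N1) and (N2) give (A2).

\smallskip\noindent\emph{Step 2: The class $\cl{s,s'}_x$ is independent of $x$.}
Given an object $W$, choose an exact square $t$ with middle term $W$. Pair the
grids of type (i) for $s\oplus t$ and $s'\oplus t$, and then the grids of type
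(ii). In each pair the columns agree, and so does the row $t$. Hence
\eqref{eq:six} gives
\[\cl{s,s'}_x=\cl{s\oplus t,s'\oplus t}_x=\cl{s,s'}_{x[W]}.\]
The claim follows, since the classes $[W]$ generate $\pi$.

\smallskip\noindent\emph{Step 3: Transitivity holds in $\D(\C)$.}
For double exact squares $(s,s')$ and $(t,t')$, pairing two grids of type (i)
gives
\begin{equation}\label{eq:add}
\cl{s\oplus t,s'\oplus t'}=\cl{s,s'}+\cl{t,t'}\qquad\text{in }\D(\C).
\end{equation}
Now let $s,s',s''$ be parallel, with objects $A,B,C$. Pair the grid of type (i)
for $s\oplus s'$ with the grid of type (ii) for $s''\oplus s'$. This is allowed
once we replace $Z=A\oplus B$ by the isomorphic object $B\oplus A$. Relation
(N2) reads
\[\cl{s,s'}-\cl{s\oplus s',s''\oplus s'}+\cl{s',s''}=\kappa,\]
where $\kappa$ comes from the columns and so depends only on $A,B,C$. Setting
$s=s'=s''$ shows that $\kappa=0$. By \eqref{eq:add}, the middle symbol is
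$\cl{s,s''}$. Thus $\cl{s,s'}+\cl{s',s''}=\cl{s,s''}$.

\smallskip\noindent\emph{Step 4: Finish.}
By Proposition~\ref{prop:cover} and Step~2, $K_1(\C)$ is presented by the double
exact squares, transitivity and (A2). Transitivity implies (N1). By Steps~1 and
3, these relations are therefore equivalent to (N1) and (N2), and also to (N1)
and (A2). Finally, $-\cl{s,s'}=\cl{s',s}$ by transitivity, so \eqref{eq:add}
collapses any integer combination of generators to a single one.
\end{proof}

In $\Var_k$, a double exact square on $B$ gives an isomorphism between two open
subvarieties of $B$, along with an isomorphism between their complements. When
the opens are non-empty, Ng calls this a \emph{stratified birational
equivalence}.

\begin{corollary}
For any field $k$, every element of $K_1(\Var_k)$ is the class of a single
stratified birational equivalence.
\end{corollary}
\begin{proof}
Apply \eqref{eq:add} with
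$t=t'=(\emptyset\mto\operatorname{Spec}k\efrom\operatorname{Spec}k)$ to make the
opens non-empty.
\end{proof}

\section{Testing the Three-Term Relation}\label{sec:three}

\subsection{Exact Categories \& Sets}
In these examples every simplex splits after a pushout. The idea of exploiting
this is due to Gillet--Grayson and Nenashev \cite{GG,Nen98a}. We use the
pushouts $s_*$ and $\sigma_*$ defined in Appendix~\ref{app}.

\begin{proof}[Proof of Theorem~\ref{thm:D}\,\textup{(i)}]
For parallel $3$-simplices, put
$\delta(\sigma,\sigma'):=\cl{d_3\sigma}+\cl{d_1\sigma}-\cl{d_2\sigma}\in\B(\C)$.
For an exact square $r\colon X\mto V\efrom Y$, let $\hat r$ be its degeneracy
with chain $O\mto X\mto V$. By (B1), $\delta(\hat r,\hat r')=\cl{r,r'}$; in
particular, (B3) implies (N1). By Theorem~\ref{thm:B}, it remains to show
\[\delta(\sigma,\sigma')=\delta(\hat r,\hat r'),\qquad
\text{where }r=d_0\sigma,\ r'=d_0\sigma'.\]

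First, $\delta$ is unchanged by pushing out both simplices along one map
$A\mto A_1$, provided the results are again parallel. To see this, let $t_0$ be
an exact square on $A\mto A_1$, with pushouts $t_1,t_2$ along the chain of
$\sigma$, and $t_1',t_2'$ along that of $\sigma'$. Lemma~\ref{lem:diamond} and
(B3) show that $\cl{d_i\sigma}-\cl{d_i\sigma_*}$ equals
\[\cl{t_0}-\cl{t_1},\qquad\cl{t_1}-\cl{t_2},\qquad\cl{t_0}-\cl{t_2}\]
for $i=3,1,2$ respectively, where $t_0'=t_0$. These contributions cancel in
$\delta$.

Now let $A_1$ be the restricted pushout of the two maps $A\mto D$ belonging to
$\sigma$ and $\sigma'$. We can identify the chain $A_1\mto B_1\mto D_1$ of
$\sigma_*$ with $A_1\mto A_1\oplus X\mto A_1\oplus V$. In an exact category, use
the compatible retractions of $B_1$ and $D_1$ onto $A_1$ supplied by the leg
$D\mto A_1$. For finite or definable sets, use the inclusions of the
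complements. In either case, $\sigma_*$ becomes the pushout of $\hat r$ along
$O\mto A_1$. The same holds for $\sigma'_*$ and $\hat r'$. Hence
$\delta(\sigma,\sigma')=\delta(\sigma_*,\sigma_*')=\delta(\hat r,\hat r')$.
\end{proof}

\subsection{Varieties}
An $n$-simplex of $G\C$ is a pair of $(n+1)$-simplices of $S$ with the same face
$d_0$. Thus an edge $(A,A')\to(B,B')$ is a pair of exact squares with a common
quotient object,
\[e=\bigl((f,g)\colon A\mto B\efrom C,\quad(f',g')\colon A'\mto B'\efrom C\bigr).\]
A double exact square is such an edge, and it closes up to a loop along the
identity edges from $(O,O)$ to $(A,A)$ and $(B,B)$. Under the canonical map
$|G\C|\to\Omega|S|$, an edge sweeps out its two triangles. This loop therefore
maps to the sphere $\cl{s,s'}$.

\begin{proof}[Proof of Theorem~\ref{thm:D}\,\textup{(ii)}]
We construct a $1$-cocycle on $G\Var_k$ that does not descend to $K_1$. Closed
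subsets carry their reduced structure.

\smallskip\noindent\emph{Step 0: Setup.}
We need an integer invariant $\chi$ of varieties such that
\[\chi(P\cup Q)+\chi(P\cap Q)=\chi(P)+\chi(Q)\]
for closed subvarieties $P,Q$ of any variety, with $\chi(\emptyset)=0$,
$\chi(\mathrm{pt})=\chi(\mathbb A^1)=1$ and $\chi(\mathbb G_m)\ne0$. If
$k\subseteq\mathbb R$, take the Euler characteristic of the ordinary (not
compactly supported) cohomology of the real points. The identity is
Mayer--Vietoris, and $\chi(\mathbb G_m)=2$. For any $k\subseteq\mathbb C$, take
\[\chi(P):=\sum_i(-1)^i\dim W_0H^i(P(\mathbb C),\mathbb Q),\]
where $W$ is Deligne's weight filtration. The Mayer--Vietoris sequence of a
closed cover is a sequence of mixed Hodge structures, on which $W_0$ is exact
\cite{Del,PS}. Here $\chi(\mathbb G_m)=1$, since $H^1(\mathbb C^\times)$ has
weight $2$.

\smallskip\noindent\emph{Step 1: The cocycle.}
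For an edge $e$ as above, regard $f,f'$ as inclusions and set
\[\Gamma_e:=(A\times A')\cup(g,g')(C)\subseteq B\times B'.\]
This set is closed. Indeed, the complement of $A\times A'$ is covered by the
opens $g(C)\times B'$ and $B\times g'(C)$, and $\Gamma_e$ meets each of them in
the graph of a morphism to a separated scheme. Define
\[\phi(e):=\chi(\Gamma_e)-\chi(A\times A')-\chi(B)+\chi(A).\]
Consider a $2$-simplex $(\sigma,\sigma')$ of $G\Var_k$, with chains
$A\mto B\mto D$ and $A'\mto B'\mto D'$, and edges
$e_i=(d_i\sigma,d_i\sigma')$ for $i=1,2,3$. Their common face $X\mto V\efrom Y$
divides the image of $V$ in $D\times D'$ into two parts. The image of $X$ lies in
$B\times B'$, and that of $Y$ is disjoint from it. Therefore
\[\Gamma_{e_2}\cap(B\times B')=\Gamma_{e_3},\qquad
\Gamma_{e_2}\cup(B\times B')=\Gamma_{e_1}.\]
By Step~0, $\phi(e_3)+\phi(e_1)=\phi(e_2)$. If $e=(s,s)$, then $\Gamma_e$ is the
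union of $A\times A$ and the diagonal of $B$, which meet in the diagonal of $A$.
So $\phi(s,s)=0$. Hence $\phi$ defines homomorphisms $\B(\Var_k)\to\Z$ and
$\pi_1|G\Var_k|\to\Z$, and they agree on double exact squares.

\smallskip\noindent\emph{Step 2: The example.}
Let $s,s'\colon\{0\}\mto\mathbb A^1\efrom\mathbb G_m$ have open immersions
$z\mapsto z$ and $z\mapsto z^{-1}$. For both $e=(s,s')$ and $e=(s',s)$,
\[\Gamma_e=\{(0,0)\}\sqcup\{xy=1\}\subseteq\mathbb A^2,\qquad
\phi(e)=\chi(\mathbb G_m).\]
So $\phi$ takes the non-zero value $2\chi(\mathbb G_m)$ on
$\cl{s,s'}+\cl{s',s}$, which thus has infinite order in both groups. Its image
in $K_1(\Var_k)$ is the sum of a sphere and its mirror image, which is zero.
\end{proof}

\begin{discussion}
The argument for \cite[Theorem A]{Ng} uses an isomorphism $M\oplus L/M\cong L$
in Claim~2.9 of that paper. No such isomorphism exists for a general $M\mto L$.
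In an exact category one has $L\star_ML\cong L\oplus L/M$ instead, and a
hypothesis of this kind is what extends the $G$-construction to Waldhausen
categories in \cite{GSVW}. Ng records, crediting Zakharevich, that this second
isomorphism fails for $\{0\}\mto\mathbb A^1$. Step~2 shows that the failure is
visible on $\pi_1$. In particular, Theorem~\ref{thm:C} must be read with the
standard definition $K_1=\pi_2|S\C|$ of \cite[\S1.2]{Ng}, and not with
$\pi_1|G\C|$ in its place.
\end{discussion}

\begin{problem}
Determine the kernel of $\B(\Var_k)\to K_1(\Var_k)$.
\end{problem}

\appendix
\section{Properties of Restricted Pushouts}\label{app}

Here we derive Lemmas~\ref{lem:sum} and \ref{lem:grids} from the axioms. Similar
facts appear in the appendices of \cite{SS} and \cite{Ng}.

\begin{construction}[Pushing Out an Exact Square]
Let $s\colon A\mto B\efrom C$ be exact, and let $A\mto A_1$ be an
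$\M$-morphism. By (PQ), there is an exact square
\[s_*\colon A_1\mto B\star_AA_1\efrom C\]
for which the leg $B\mto B\star_AA_1$ induces $1_C$. It is unique: two choices
of quotient differ by an automorphism of $C$, and the induced maps differ by
the same automorphism. By (A), $(p_A,q_C)$ is the pushout of the identity square
$O\mto C\efrom C$ along $O\mto A$.
\end{construction}

\begin{lemma}[Pasting]\label{lem:paste}
Two adjacent restricted pushout squares paste to a restricted pushout square.
Consequently, pushing out an exact square in two steps agrees with pushing it
out along the composite.
\end{lemma}
\begin{proof}
Given $C\mfrom A\mto B\mto D$, put $P:=D\star_AC$ and
$P':=D\star_B(B\star_AC)$. The pasted square is optimal, so there is a map
$u\colon P\mto P'$ under $C$ and $D$. Push out an exact square $A\mto C\efrom Y$
to $D\mto P\efrom Y$ in one step, and to $D\mto P'\efrom Y$ in two. By
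Lemma~\ref{lem:flags}, $u$ lies in a distinguished square with some top map
$h\colon Y\mto Y$. Both $C\mto P$ and $C\mto P'$ induce $1_Y$, so $h=1_Y$ by
Convention~\ref{conv:induced}. Thus $u$ has quotient $O$, and is invertible. The
last claim follows from the uniqueness of $s_*$.
\end{proof}

\begin{lemma}\label{lem:diamond}
Given exact squares $s\colon A\mto B\efrom X$ and $t\colon A\mto C\efrom Y$,
there is an exact square $w\colon A\mto B\star_AC\efrom X\oplus Y$, and there
are $3$-simplices whose faces $(d_3,d_2,d_1,d_0)$ are
\[\bigl(s,\,w,\,t_*,\,(p_X,q_Y)\bigr)\qquad\text{and}\qquad
\bigl(t,\,w,\,s_*,\,(p_Y,q_X)\bigr).\]
\end{lemma}
\begin{proof}
Put $P:=B\star_AC$. Applied to $s$ and $t$, Axiom (DS) gives
$e\colon X\oplus Y\eto P$ and distinguished squares in which $B\mto P$ induces
$p_X$ and $C\mto P$ induces $p_Y$. The first of these, together with $s$ and
$(p_X,q_Y)$, forms a $3$-simplex with $d_2=(A\mto P,\,e)=:w$ and
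$d_1=(B\mto P,\,eq_Y)$. Since $C\mto P$ induces $p_Y$, and $p_Y$ induces $1_Y$
relative to $1_Y,q_Y$, we have $d_1=t_*$. The second simplex is obtained
symmetrically from the same $e$.
\end{proof}

\begin{lemma}\label{lem:pushflag}
Let $\sigma$ be a $3$-simplex as in \eqref{eq:faces}, and let
$A_1\mto B_1\mto D_1$ be the restricted pushout of its chain along
$A\mto A_1$. Then there is a $3$-simplex $\sigma_*$ with
$d_i\sigma_*=(d_i\sigma)_*$ for $i=1,2,3$, and $d_0\sigma_*=d_0\sigma$.
\end{lemma}
\begin{proof}
Write $d_0\sigma=(h,j)$, and let $g\colon V\eto D_1$ be the quotient in
$(d_2\sigma)_*$. By Lemma~\ref{lem:flags}, the quotients in $(d_3\sigma)_*$ and
$(d_2\sigma)_*$ are the sides of a distinguished square with top map
$h_1\colon X\mto V$. The map $B\mto D_1$ induces $h$ via $D$, and $h_1$ via
$B_1$, so $h_1=h$. We may therefore complete the simplex with $d_0=(h,j)$, which
gives $d_1=(B_1\mto D_1,\,gj)$. As $D\mto D_1$ induces $1_V$, it also induces
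$1_Y$. Hence $d_1=(d_1\sigma)_*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
By (PQ), a restricted pushout of an isomorphism has quotient $O$, and so is an
isomorphism. Hence $A\oplus O\cong A$ and, by pasting, $\oplus$ respects
isomorphisms. It is commutative by transposition, and associative since pasting
gives
\[(A\oplus B)\oplus C\cong(A\oplus B)\star_B(B\oplus C)\cong A\oplus(B\oplus C).\]
Given the two simplices, form a grid $(Z_{ab})_{0\le a,b\le n}$ of restricted
pushout squares with $Z_{a0}=X_{0a}$ and $Z_{0b}=Y_{0b}$. Every rectangle in it
is a restricted pushout. For $i<j$, the maps $Z_{ii}\mto Z_{ji}$ and
$Z_{ii}\mto Z_{ij}$ thus have quotients $X_{ij}$ and $Y_{ij}$. By
Lemma~\ref{lem:diamond}, $Z_{ii}\mto Z_{jj}$ has quotient
$X_{ij}\oplus Y_{ij}$. Any simplex with chain $Z_{11}\mto\cdots\mto Z_{nn}$ now
has the required entries.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:grids}]
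By Lemma~\ref{lem:paste}, there is a diagram
\[\begin{tikzcd}
O\ar[r,>->]\ar[d,>->]&A\ar[r,>->]\ar[d,>->]&B\ar[d,>->]\\
\bar A\ar[r,>->]\ar[d,>->]&A\oplus\bar A\ar[r,>->]\ar[d,>->]
  &B\oplus\bar A\ar[d,>->]\\
\bar B\ar[r,>->]&A\oplus\bar B\ar[r,>->]&B\oplus\bar B
\end{tikzcd}\]
in which every rectangle is a restricted pushout, and those with corner $O$ are
the chosen ones. Let $s_*$ be the pushout of $s$ to the middle row, and let
$t_*,t_{**}$ be the pushouts of $t$ to the middle and right columns. Apply
Lemma~\ref{lem:diamond} to $s_*$ and $t_*$, and define $s\oplus t:=w$. Grid (i)
is then given as follows.
\begin{itemize}
\item (P2) is the first of the two simplices just obtained. It has $a_1=s_*$
and $a_2=t_{**}$.
\item (P3) and (P4) come from Lemma~\ref{lem:diamond} applied to $s$ and
$(p_A,q_{\bar A})$. They share $a_0$, and have $a_3=(p_B,q_{\bar A})$ and
$a_1=s_*$.
\item (P1) comes from Lemma~\ref{lem:pushflag}, by pushing out the degeneracy of
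$t$ with chain $O\mto\bar A\mto\bar B$ along $O\mto B$. Its faces
$(d_3,d_2,d_1,d_0)$ are
$\bigl((p_B,q_{\bar A}),(p_B,q_{\bar B}),t_{**},t\bigr)$, as required.
\end{itemize}
Grid (ii) is obtained in the same way from the transposed diagram, taking (P2)
to be the second of the two simplices that define $s\oplus t$.
\end{proof}

\end{document}
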